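\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\UV}{{\rm UV}}
\newcommand{\IR}{{\rm IR}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\tri}{\int_\triangle}

\begin{document}

\begin{center}
{\Large\bf Radion Couplings at One Loop\\[4pt] in Back-Reacted Warped Space Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate the complete one-loop couplings of the radion to two gluons and two photons in warped models with bulk gauge fields and fermions. The standard formula for these couplings keeps the leading logarithms and assumes a nearly AdS background. Our result holds for any warp factor and radion mass, and for any bulk masses, Yukawa couplings and brane kinetic terms. It includes all Kaluza-Klein (KK) fermions, $W$ bosons and gluons, and the radion coupling to the field strength of the gauge bosons in the loop. The towers sum to a single integral over solutions of the 5D wave equations, plus a brane term which we determine. At low energies the KK gluons multiply the tree level coupling by $1+21\alpha_s/8\pi$ in every geometry, and the $W$ towers cancel in the custodial model. For a slice of AdS we give the terms missing from the standard formula in closed form. We also derive two sum rules which bound the tree level coupling for arbitrarily large back-reaction.
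\end{abstract}

\section{Introduction}

Warped extra dimensions~\cite{RS1} remain one of the main approaches to the hierarchy problem. Once the size of the extra dimension is stabilized~\cite{GW}, these models contain a massive scalar, the radion~\cite{GRW,TM,CGK}, which can be the first new state within experimental reach. It is produced mostly in gluon fusion, and one of its cleanest decays is to photons. Its couplings to massless gauge bosons therefore control much of its phenomenology.

In realistic models the gauge fields and fermions live in the bulk~\cite{ADMS}. The radion then couples to gluons and photons at tree level~\cite{Rizzo}, but weakly enough that loops compete. Cs\'aki, Hubisz and Lee~\cite{CHL} combined the tree level term with the trace anomaly of the IR brane and with the top and $W$ triangles. Their formula and its dilaton counterpart~\cite{dilaton} are still the basis of current analyses, see for example~\cite{window,Biswas}. The derivation assumes small back-reaction and a radion well below the KK scale, and treats each fermion as sitting on one of the branes. It omits the non-local part of the 5D loops, which was estimated in~\cite{CHL} to be up to 10\% for photons and 25\% for gluons.

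Some of these restrictions have since been relaxed. Direct couplings to the stabilizing field were included at small back-reaction in~\cite{Chacko}, with the loops treated at leading log. Tree level couplings in strongly deformed metrics were studied in~\cite{CG,MPQ}. A truncated sum of KK top and $W$ triangles was added in~\cite{KN}, using only the Higgs-induced part of the radion vertex and no KK gluons. Complete 5D loop calculations exist for two related quantities: the gauge coupling in AdS~\cite{CK,CKS}, and the $gg$ and $\gamma\gamma$ couplings of the Higgs~\cite{Malm,Hahn}. We borrow from the former the use of a characteristic function and the covariant treatment of brane divergences, and from the latter the idea of summing the tower under the Feynman integral. The radion amplitude does not follow from either. It involves a momentum $m_r$ which can exceed the KK threshold, and the radion couples to the kinetic terms of the gauge bosons in the loop as well as to their masses.

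The purpose of this paper is to calculate this amplitude without these restrictions. In Sec.~2 we describe the radion in a general background. In Sec.~3 we find its couplings to the fermion towers. In Sec.~4 we turn to gauge bosons and obtain our main result, Eqs.~(\ref{main})--(\ref{anom}). In Sec.~5 we specialize to AdS and compare with~\cite{CHL}, and in Sec.~6 we discuss large back-reaction. We conclude in Sec.~7. The Appendices contain the triangle diagrams, the KK sums and the brane counterterms.

\section{The radion solution with back-reaction}

We work on an interval $z_\UV\le z\le z_\IR$ with a smooth warp factor $a=e^{-A}>0$. Primes denote $d/dz$, and dots denote $d/dy$, where $dy=a\,dz$. In the gauge of~\cite{CGK} the branes do not move and
\begin{equation}
ds^2=a^2(z)\left[e^{-2Fr}\eta_{\mu\nu}dx^\mu dx^\nu-(1+2Fr)^2dz^2\right],
\label{metric}
\end{equation}
where $r(x)$ is the canonically normalized radion and $F(z)$ is its profile.

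The profile is determined as follows~\cite{CGK,Boos}. Take an Einstein term with coefficient $M_*^3/2$, and a canonical stabilizing scalar with $\dot\phi\neq0$, so that $\ddot A=\dot\phi^2/3M_*^3>0$. Define
\begin{align}
{\cal E}(\theta,\tilde\theta)&=\int dy\,e^{2A}\Big(\dot\theta\dot{\tilde\theta}/\ddot A+2\theta\tilde\theta\Big),\nonumber\\
{\cal W}(\theta,\tilde\theta)&=\int dy\,e^{4A}\theta\tilde\theta/\ddot A+\sum_{i=\UV,\IR}b_i\,\theta\tilde\theta|_i .
\label{forms}
\end{align}
The $b_i$ are set by the brane potentials and vanish when these are stiff. We assume $b_i\ge0$, which ensures stability. The scalar modes $\theta_j=a^2F_j$ then obey
\begin{equation}
{\cal E}(\theta_j,\tilde\theta)=m_{(j)}^2{\cal W}(\theta_j,\tilde\theta)\ \ \mbox{for all }\tilde\theta,\qquad 3M_*^3\,{\cal E}(\theta_j,\theta_j)=1.
\label{scalarmodes}
\end{equation}
The radion is the lightest mode, $m_r=m_{(1)}$. Secs.~3 and 4 use only the form (\ref{metric}), and so apply to the heavier scalars as well.

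For constant $r$, Eq.~(\ref{metric}) is again a static warped metric, although it need not solve Einstein's equations. For any quantity $Q$ computed from the matter action in this metric we write $\delta Q=dQ/dr|_{r=0}$. The proper length $L$, the conformal length $\ell$ and the warp factors on the branes vary as
\begin{equation}
\delta L=2\int dz\,aF,\qquad \delta\ell=3\int dz\,F,\qquad \delta\log a_i=-F_i .
\end{equation}

The matter content is that of~\cite{CHL}: bulk fermions, a bulk standard model (SM) gauge group or its custodial extension, and a Higgs on the IR brane which does not mix with the radion. We use the two-derivative 5D action, and work to one loop in the gauge couplings. We keep the leading order in the gravitational coupling, so that gravitons and scalar modes do not run in the loops.

\section{Radion couplings to fermions}

Consider $N$ bulk Dirac fields of equal charge, with a real diagonal mass matrix $M$. The spin connection drops out of the symmetrized action for a diagonal metric. We rescale the fields so that their 4D kinetic terms are canonical for any $r(x)$. The radion then appears only in the operator connecting the two chiralities,
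\begin{equation}
{\cal M}=(1-3Fr)^{1/2}\,\partial_z\,(1-3Fr)^{1/2}+(1-Fr)\,aM .
\end{equation}
For constant $r$, the left and right handed profiles $g$ and $f$, multiplied by $(1-3Fr)^{1/2}$, satisfy
\begin{equation}
g'+(1+2Fr)aMg=(1+3Fr)\,mf,\qquad f'-(1+2Fr)aMf=-(1+3Fr)\,mg .
\label{dirac}
\end{equation}
On the UV brane each field has either $f_i=0$ ($\sigma_i=1$) or $g_i=0$ ($\sigma_i=-1$). On the IR brane we allow
\begin{equation}
(1-\Pi)g=0,\qquad \Pi f=0,
\end{equation}
with any fixed orthogonal projector $\Pi$. This covers twisted parities and brane Yukawa couplings with flavor mixing. For a doublet and a singlet joined by a brane mass, $\Pi$ projects on the vector $(1,-X)$, where $X=M_DR'$ in the notation of~\cite{CHL}. The boundary conditions do not involve the radion.

The diagonal vertex of a massive mode is $-r\,\delta m_n\bar\psi_n\psi_n$. With $\int|f_n|^2=\int|g_n|^2=1$, first order perturbation theory and (\ref{dirac}) give
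\begin{equation}
\delta m_n=\int dz\,F\left[2a\,f_n^\dagger Mg_n-\tfrac32m_n\big(|f_n|^2+|g_n|^2\big)\right].
\label{dmf}
\end{equation}
In AdS this reduces to the vertex of~\cite{CHL}. Each pair $(g_i,f_i)$ is a complex multiple of a real solution of (\ref{dirac}). Hence $\delta m_n$ is real and there is no CP-odd coupling. Massless modes have no diagonal vertex.

To describe the whole tower, let $g(z)$ and $f(z)$ be the diagonal matrices which solve (\ref{dirac}) with UV values $(g_i,f_i)=(1,0)$ for $\sigma_i=1$ and $(0,1)$ for $\sigma_i=-1$. If there are $n_0$ chiral zero modes, we define
\begin{equation}
m^{n_0}\cD_\psi(m^2)=\det\big[(1-\Pi)g+\Pi f\big]_{z_\IR}.
\label{Df}
\end{equation}
The zeros of $\cD_\psi$ are the nonzero $m_n^2$. At $m=0$ the $i$-th column of this matrix depends on the geometry only through a factor $e^{-\sigma_iM_iL}$. When $n_0=0$ we thus have
\begin{equation}
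\delta\log\cD_\psi(0)=-\delta L\sum_i\sigma_iM_i ,
\label{Df0}
\end{equation}
whatever the Yukawa couplings are.

\section{Radion couplings to gauge bosons}

\subsection{Massive gauge bosons}

For non-canonically normalized fields, the bulk Lagrangian in the metric (\ref{metric}) is $-\frac14KF_{\mu\nu}F^{\mu\nu}+\frac12PF_{\mu z}F^\mu{}_z$, with
\begin{equation}
K=\frac{a}{g_5^2}(1+2Fr),\qquad P=\frac{a}{g_5^2}(1-4Fr).
\end{equation}
We add brane kinetic terms (BKTs) $-\frac14\tau_iF_{\mu\nu}F^{\mu\nu}$ with $\tau_i\ge0$. For the $W$ there is also an IR mass term $u\,W_\mu^\dagger W^\mu$, with $\delta\log u=-2F_\IR$. The profiles obey
\begin{equation}
(P\chi')'=-tK\chi,\quad P\chi'|_\UV=-t\tau_\UV\chi,\quad P\chi'|_\IR=(t\tau_\IR-u)\chi,
\label{vec}
\end{equation}
with $t=m_n^2$, and are normalized to $\int dz\,K\chi_n^2+\sum_i\tau_i\chi_n^2|_i=1$. In the custodial model $\chi$ has two components, $W_L$ and $W_R$. Then $K$, $P$ and $\tau_i$ are diagonal, $u$ has rank one, and $W_R$ vanishes on the UV brane. We set $\sigma_I=-1$ for such a Dirichlet component and $\sigma_I=1$ otherwise.

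In unitary gauge each massive level is a Proca field. Let ${\cal L}_n$ be its Lagrangian in the background of a massless gauge field, including the mass and magnetic moment terms. The diagonal radion vertex is
\begin{equation}
r\left[\kappa_n{\cal L}_n+\delta m_n^2\,W_{n\mu}^\dagger W_n^\mu\right],
\label{vertex}
\end{equation}
where
\begin{equation}
\kappa_n=\int dz\,\delta K\chi_n^2,\qquad
\delta m_n^2=\int dz\,\delta P\,\chi_n'^2+\delta u\,\chi_n^2|_\IR-m_n^2\kappa_n .
\end{equation}
The $\kappa_n$ term is volume suppressed for the SM $W$, but not for the KK modes.

Let $\chi$ now be the diagonal matrix of solutions with UV values $(\chi,P\chi')=(1,-t\tau_\UV)$, or $(0,1)$ for a Dirichlet component. The spectrum is given by the zeros of
\begin{equation}
\cD_V(t)=\det\big[P\chi'+(u-t\tau_\IR)\chi\big]_{z_\IR}.
\label{DV}
\end{equation}
For the gluon we divide this by $-t$ to remove the zero mode. Setting $t=0$ gives
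\begin{equation}
\cD_W(0)=u_{LL},\qquad \cD_g(0)=L/g_5^2+\tau_\UV+\tau_\IR ,
\label{DV0}
\end{equation}
where $u_{LL}=u$ in the minimal model. The second expression is the tree level value of $1/g_s^2$. For a single component, (\ref{DV}) is the Wronskian of $\chi$ with the solution $\bar\chi$ that obeys the IR condition and equals one there. Its variation is therefore the overlap integral
\begin{equation}
\int dz\,\big(\delta P\,\chi'\bar\chi'-t\,\delta K\,\chi\bar\chi\big)+\delta u\,\chi|_\IR .
\label{overlap}
\end{equation}
We write $\delta_K$ for the variation in which only $K$ changes.

\subsection{Massless gauge bosons}

We define the coupling to two on-shell photons or gluons, with field strength $\cF_{\mu\nu}$, by
\begin{equation}
{\cal L}_{\rm eff}=-\frac14\left[\frac1{g^2}+C(s)\,r\right]\cF_{\mu\nu}\cF^{\mu\nu},\qquad s=m_r^2+i0 .
\end{equation}
For example, $\Gamma(r\to\gamma\gamma)=e^4|C_\gamma|^2m_r^3/64\pi$. At tree level $C=\int dz\,\delta K=\delta L/g_5^2$. For the photon, $1/g_5^2$ is the usual sum over the electroweak factors.

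The gluon amplitude is proportional to $\delta^{ab}$, so we can take both gluons along $T^3$. In both cases the background is then abelian and solves $\partial^\mu\cF_{\mu\nu}=0$. The charges in the loop enter through $T=\sum q^2$, summed over complex fields. For the photon $T_V=1$ and $T_\psi=N_cQ^2$, while for the gluon $T_V=3/2$ and $T_\psi=1/2$.

The massless fields have flat profiles, so their vertices are diagonal in KK number. Only the diagonal radion vertices (\ref{dmf}) and (\ref{vertex}) can then close a loop. There are also reducible diagrams, in which an external gauge boson mixes with another neutral vector. By gauge invariance this mixing is proportional to $\partial^\mu\cF_{\mu\nu}$ and vanishes. The self-energy of the external field only corrects $g$. Higgs tadpoles only shift the vev, on which the tree level vertex does not depend. Finally, the loop of the massless gluon is the ordinary QCD virtual correction to the operator $r\cF^2$. Its infrared divergences cancel in the usual way in physical rates. We give it in Eq.~(\ref{ff}) and do not include it in $C_g$.

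It remains to sum the loops of the massive modes. With $w=x_1x_2$, we write the Feynman integral over $x_1+x_2\le1$ as
\begin{equation}
\tri p(w)=\int_0^{1/4}dw\,p(w)\log\frac{1+\sqrt{1-4w}}{1-\sqrt{1-4w}},\qquad \tri1=\frac12,\quad\tri w=\frac1{24}.
\end{equation}
We show in Appendix~A that a single level contributes
\begin{align}
16\pi^2C_n^\psi&=-4T_\psi\tri\frac{\delta m_n^2\,(1-4w)}{m_n^2-ws},\label{Cnf}\\
16\pi^2C_n^V&=4T_V\tri\frac{\delta m_n^2\,(4-6w-ws/m_n^2)+\kappa_n\,s\,(1-w)}{m_n^2-ws}.\label{CnV}
\end{align}
These terms do not fall with $n$, and truncating the sum would violate 5D covariance. We use dimensional regularization instead. At large spacelike momentum each characteristic function behaves as
\begin{equation}
\cD(-k^2)=c\,k^{2\nu}e^{N\ell k}\big[1+O(1/k)\big],
\label{asym}
\end{equation}
where $N$ counts the components and $\nu$ depends only on the type of boundary conditions. In Appendix~B we show that the regulated sum has no pole in four dimensions, and that it equals
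\begin{equation}
\sum_n\frac{\delta m_n^2}{m_n^2-t}\ \longrightarrow\ \delta\log\frac{\cD(t)}{c}.
\label{sum}
\end{equation}
The remaining sums converge. They follow from $\cD(t)=\cD(0)\prod_n(1-t/m_n^2)$ and $\delta_Km_n^2=-\kappa_nm_n^2$:
\begin{equation}
\sum_n\frac{t\,\delta m_n^2}{m_n^2(m_n^2-t)}=\delta\log\frac{\cD(t)}{\cD(0)},\qquad
\sum_n\frac{t\,\kappa_n}{m_n^2-t}=-\delta_K\log\frac{\cD(t)}{\cD(0)}.
\end{equation}

There is one more contribution. In $d=4-2\epsilon$ the BKTs need counterterms $T_V\lambda_i/(16\pi^2\epsilon)$. Covariance multiplies them by $(a_ie^{-F_ir})^{-2\epsilon}$, which leaves a finite radion coupling $2T_V\lambda_iF_i/16\pi^2$. The $\lambda_i$ are found in Appendix~C. Fermions do not contribute to them, and for fermions $\delta c=0$.

Adding all the pieces, the complete one-loop coupling is
\begin{equation}
C(s)=\int dz\,\delta K+\frac1{16\pi^2}\Big[T_V\,S_V(s)-\sum_\psi T_\psi\,S_\psi(s)\Big],
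\label{main}
\end{equation}
where
\begin{align}
S_\psi(s)={}&4\tri(1-4w)\,\delta\log\cD_\psi(ws),\label{Sf}\\
S_V(s)={}&2\,\delta\log\cD_V(0)+12\tri(1-2w)\,\delta\log\cD_V(ws)\nonumber\\
&-4\tri\frac{1-w}{w}\,\delta_K\log\frac{\cD_V(ws)}{\cD_V(0)}+{\cal A}.\label{SV}
\end{align}
The brane term is
\begin{equation}
{\cal A}=-7\,\delta\log c+2\sum_i\lambda_iF_i=\frac{22}{3}\sum_I\big(F_\IR+\sigma_IF_\UV\big)-\frac23\,n_HF_\IR ,
\label{anom}
\end{equation}
where $n_H={\rm rank}\,u$ is one for the photon and zero for the gluon.

No expansion in the back-reaction, in $m_r/m_{\rm KK}$ or in $v/m_{\rm KK}$ has been made. The poles of the integrands generate the thresholds at $s=4m_n^2$. The direct bulk couplings considered in~\cite{Chacko}, where $g_5$ and $M$ depend on $\phi$, are also covered. One includes the fluctuation of $\phi$ in $\delta$ and uses the first form of (\ref{anom}). In what follows we return to constant $g_5$ and $M$.

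Eq.~(\ref{anom}) contains a check of the calculation. Both $\delta\log c$ and $\lambda_i$ jump when a BKT is switched on, because any $\tau_i>0$ changes the behavior of the heaviest modes. The two jumps cancel in ${\cal A}$, so the amplitude is continuous at $\tau_i=0$.

\subsection{The low energy limit}

At $s=0$ we have $S_\psi=\frac43\delta\log\cD_\psi(0)$ and $S_V=7\,\delta\log\cD_V(0)+{\cal A}$. Assume that all charged fermions are massive. Eqs.~(\ref{Df0}) and (\ref{DV0}) then give, in any geometry,
\begin{align}
C_g(0)&=\frac{\delta L}{g_5^2}\left(1+\frac{21\alpha_s}{8\pi}\right)+\frac{\delta L}{12\pi^2}\sum_iT_i\sigma_iM_i+\frac{11}{16\pi^2}(F_\IR+F_\UV),\label{Cg0}\\
C_\gamma(0)&=\frac{\delta L}{g_5^2}+\frac{\delta L}{12\pi^2}\sum_iT_i\sigma_iM_i-\frac{11}{24\pi^2}(F_\IR-F_\UV).\label{Cgam0}
\end{align}
The sums run over bulk Dirac fields. Eq.~(\ref{Cgam0}) is for the minimal model. In the custodial model ${\cal A}=14F_\IR$ cancels $7\,\delta\log u$, and the last term is absent. In both models the fermion towers simply shift $1/g_5^2$. The KK gluons rescale the tree level coupling by a factor which depends on the geometry and the BKTs only through $\alpha_s$. For $\alpha_s=0.1$ the factor is $1.08$.

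The dependence on $s$ can also be written as a sum over modes. Let $\xi_n=4m_n^2/s$ and $h(\xi)=\arcsin^2\xi^{-1/2}$. The standard triangle functions are
\begin{equation}
H_{1/2}=-2\xi\,[1+(1-\xi)h],\qquad H_1=2+3\xi+3\xi(2-\xi)h .
\end{equation}
Using $\tri(1-4w/\xi)^{-1}=\xi h/2$ in (\ref{Cnf}) and (\ref{CnV}), we find
\begin{align}
16\pi^2\,[C(s)-C(0)]={}&T_V\sum_n\Big\{(H_1-7)\,\delta\log m_n^2+2\kappa_n\big[1+(4-\xi_n)h\big]\Big\}\nonumber\\
&+\sum_{\psi,n}T_\psi\big(H_{1/2}+\tfrac43\big)\,\delta\log m_n^2 .
\label{modesum}
\end{align}
The terms are $O(s/m_n^2)$ at large $n$, so this sum converges absolutely and can safely be truncated.

\section{The AdS limit and its CFT interpretation}

For small back-reaction, $a=R/z$ and $F=(z/R')^2/\Lambda_r$. At constant $r$, the change of coordinate $z\to z(1+Fr)$ brings (\ref{metric}) back to AdS with displaced branes. Up to terms of order $(R/R')^2$ we thus have $\delta=\Lambda_r^{-1}\partial/\partial\Omega$, where $\Omega=\log R'/R$.

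To compare with~\cite{CHL} we take the minimal model and drop terms of order $m_r^2R'^2$ and $\Omega\,m_W^2R'^2$. We count the BKTs as one-loop quantities, so that they do not appear inside loops. Only the SM states then survive in (\ref{modesum}). Their couplings are
\begin{equation}
\Lambda_r\,\delta\log m_f=-\gamma_f,\qquad \Lambda_r\,\delta\log m_W^2=-2-\frac1\Omega,\qquad \Lambda_r\kappa_W=\frac1\Omega ,
\label{light}
\end{equation}
where $\gamma_f=-\partial\log m_f/\partial\Omega$ at fixed $X_f$, and we write $c_{L,R}=M_{L,R}R$ as usual.

Next we trade $g_5$ for the $\overline{\rm MS}$ coupling of the SM at the scale $1/R'$. Appendix~C gives
\begin{align}
\frac1{g^2(1/R')}={}&\frac{R\Omega}{g_5^2}+\tau+\frac{T_V}{16\pi^2}\Big[7\log2\Omega-\frac{22}3\Omega+\frac13\Big]\nonumber\\
&+\frac1{12\pi^2}\sum_fT_f\Big[(c_L-c_R)\Omega+\log\frac{(1+X_f^2)\,m_f^2R'^2}{4X_f^2}\Big].
\label{match}
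\end{align}
Here $\tau=\tau_\UV+\tau_\IR$ is renormalized at the 5D scale $1/R$, and with flavor mixing the $X_f$ are the singular values of $X$. The $\Omega$ dependence of the gluon term agrees with the threshold calculated in~\cite{CK}. So does its derivative, as given by the gluon terms in (\ref{Cg0}).

Combining (\ref{Cg0})--(\ref{modesum}) with (\ref{light}) and (\ref{match}), we arrive at
\begin{equation}
\Lambda_r\Omega\,C=\frac1{g^2(1/R')}-\tau+\frac1{16\pi^2}\Big[V-\frac43\sum_fT_f\Phi_f\Big],
\label{RS}
\end{equation}
with
\begin{align}
V_g&=22\,\Omega+10-\tfrac{21}2\log2\Omega,\nonumber\\
V_\gamma&=(2\Omega+1)\big[7-H_1(\xi_W)\big]+2(4-\xi_W)h(\xi_W)+\tfrac53-7\log2\Omega,\nonumber\\
\Phi_f&=\log\frac{(1+X_f^2)\,m_f^2R'^2}{4X_f^2}+2\Omega\gamma_f\big[1+\tfrac34H_{1/2}(\xi_f)\big].
\label{VPhi}
\end{align}
The fermion term simplifies at leading order in $X_f$ and without flavor mixing. With $x_L=\frac12-c_L$ and $x_R=\frac12+c_R$, the mass formula of~\cite{CHL} reads $m_f^2R'^2=X_f^2\prod_{L,R}2x/(1-e^{-2x\Omega})$. It follows that $\gamma_f=1+\sum_{L,R}x/(e^{2x\Omega}-1)$, and
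\begin{align}
\Phi_f&=2\Omega+\Xi(x_L)+\Xi(x_R)+\tfrac32\Omega\,\gamma_fH_{1/2}(\xi_f),\nonumber\\
\Xi(x)&=\log\frac{x}{2\sinh x\Omega}+x\Omega\coth x\Omega .
\end{align}
The function $\Xi$ is even. It interpolates between $1-\log2\Omega$ at $x=0$ and $\log|x|$ for $|x|\Omega\gg1$.

The result of~\cite{CHL} is the part of (\ref{RS}) which is linear in $\Omega$, with $\gamma_t=1$ and with the triangles of the light fermions dropped. In the CFT language, $x<0$ describes a mostly elementary fermion and $x>0$ a mostly composite one. It was observed in~\cite{CHL} that at leading log only the total $\beta$-function matters. Since $\Xi$ is even, the exchange of elementary and composite fields leaves the next terms unchanged as well, apart from the triangles. These are weighted by $\gamma_f$, the scaling dimension of the mass, as expected for a dilaton~\cite{dilaton}.

The remaining terms are the corrections which were only estimated in~\cite{CHL}. For $\Omega=35$ and $\alpha_s=0.08$, the new terms in $V_g$ add up to about $-35$. They should be compared with $16\pi^2/g_s^2+14\Omega\approx650$, so they lower the amplitude by about 5\%. In $V_\gamma$ the coupling to the $W$ field strength produces a term that grows as $-2\log^2(-s/m_W^2)$ for a heavy radion. If $\tau$ is simply fitted to data, the $s$-independent corrections can be absorbed into it, but the $s$-dependent ones cannot.

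\section{Radion couplings at large back-reaction}

When the metric is far from AdS there is no general formula for $F$. The tree level coupling $\delta L/g_5^2$ is nevertheless constrained by the completeness of the scalar tower. This property has been used to study the Newtonian limit~\cite{TM} and KK graviton scattering~\cite{Chivukula}, and here we apply it to $\delta L$.

The form ${\cal W}$ in (\ref{forms}) is positive and compact relative to ${\cal E}$. The $\theta_j$ are therefore a complete orthogonal set for both forms. The coupling of the $j$-th mode can be written in two ways,
\begin{equation}
\delta L_j=2\int dy\,e^{2A}\theta_j={\cal E}(\theta_j,1)={\cal W}(\theta_j,\rho),
\end{equation}
where $\rho=2\ddot Ae^{-2A}$ in the bulk and $\rho=0$ in the brane terms of ${\cal W}$. Applying Parseval's identity to each form, with the normalization (\ref{scalarmodes}), gives
\begin{equation}
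\Sigma_0\equiv\sum_j\delta L_j^2=\frac{2}{3M_*^3}\int dy\,e^{2A},\qquad
\Sigma_1\equiv\sum_jm_{(j)}^2\,\delta L_j^2=\frac{4\,(\dot A_\IR-\dot A_\UV)}{3M_*^3}.
\end{equation}
The first sum depends only on the warp factor. The second depends only on the brane tensions, which fix $\dot A_i$ through the junction conditions. All terms are positive and the heavier modes have $m_{(j)}\ge m_{(2)}$. The radion coupling is thus bounded on both sides:
\begin{equation}
\frac{m_{(2)}^2\Sigma_0-\Sigma_1}{m_{(2)}^2-m_r^2}\ \le\ \delta L^2\ \le\ \min\Big(\Sigma_0,\frac{\Sigma_1}{m_r^2}\Big).
\label{bounds}
\end{equation}
In the AdS limit both sides tend to $R^2/\Lambda_r^2$, the value used in~\cite{CHL}.

The bounds are also attained far from AdS. Take the linear dilaton metric~\cite{CG}, $a=e^{-\beta z}$ with $0\le z\le\ell$, and stiff brane potentials. Then $\ddot A=\beta^2e^{2A}$, and (\ref{scalarmodes}) is solved by a constant $\theta$ with $m_r^2=2\beta^2$. This mode saturates both sum rules, so (\ref{bounds}) cannot be improved.

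The same example shows when the full amplitude is needed. We take the gluon to be minimally coupled to the metric, with no BKTs. The tree level coupling is then $g_s^2C=\delta L/L=2a_\IR F_\IR$. It is suppressed by the warp factor, so for a large hierarchy the loops dominate. The KK gluons have $m_n^2=\beta^2/4+n^2\pi^2/\ell^2$. For $\beta\ell>2\pi$ the radion lies above their pair threshold, and a low energy expansion is not possible. Eq.~(\ref{SV}) still applies. With $q^2=\frac14-t/\beta^2$, we have
\begin{equation}
\chi=e^{\beta z/2}\Big(\cosh q\beta z-\frac{\sinh q\beta z}{2q}\Big),
\end{equation}
and $\bar\chi$ follows by replacing $z\to z-\ell$. The overlaps (\ref{overlap}) are elementary. For $\beta\ell\to\infty$ at fixed ${\rm Re}\,q>0$ they give
\begin{equation}
\delta\log\cD_g=F_\IR\frac{(2q-1)(6q+7)}{8(q+1)},\qquad
\delta_K\log\cD_g=F_\IR\frac{(2q-1)(2q+5)}{8(q+1)} .
\end{equation}
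The $s$-dependent part of $S_V$ is therefore of order $F_\IR$, like the brane term, with no parametric suppression.

\section{Conclusions}

We have calculated the one-loop couplings of the radion to gluons and photons in a general stabilized warped background, keeping all KK modes and the full dependence on the radion mass. The result, Eqs.~(\ref{main})--(\ref{anom}), requires only the solutions of the bulk wave equations. It needs no counterterms beyond those of the gauge coupling itself. In AdS it reproduces the formula of~\cite{CHL} at leading log and supplies the remaining one-loop terms. At large back-reaction the momentum dependence of the KK loops can be a leading effect, while the tree level term obeys the sharp bounds (\ref{bounds}). We have not included a bulk Higgs, Higgs-radion mixing, brane couplings of the stabilizing field to matter, or operators suppressed by the 5D cutoff.

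\appendix

\section{The triangle diagrams}

We work in Euclidean space, with unit charge and $D_\mu=\partial_\mu-iA_\mu$. The background is the sum of two on-shell waves, and we keep the terms bilinear in them, on which $\partial^2=s$. A vertex $r{\cal O}$ contributes to $C$ through $\langle{\cal O}\rangle=\frac14C\cF^2$. Define
\begin{equation}
J[p]=\frac{\Gamma(1+\epsilon)}{(4\pi)^{d/2}}\tri\frac{p(w)}{(m^2-ws)^{1+\epsilon}},\qquad G=(m^2-D^2)^{-1}.
\end{equation}
We need two standard scalar integrals, evaluated at coincident points:
\begin{equation}
G=-2J[w]\,\cF^2,\qquad G\,\cF_{\mu\alpha}G\,\cF_{\nu\alpha}G=J[1]\,\cF_{\mu\alpha}\cF_{\nu\alpha}.
\label{basic}
\end{equation}
The first is the loop of a charged scalar, and the second is the scalar triangle.

For a Dirac fermion the vertex gives $-\frac12\delta m^2\,{\rm tr}\,(m^2-D^2-\frac12\sigma_{\mu\nu}\cF_{\mu\nu})^{-1}$. By (\ref{basic}) this equals $-\delta m^2J[1-4w]\cF^2$, which is Eq.~(\ref{Cnf}).

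For a vector, let $W_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu$ and
\begin{equation}
{\cal L}=\tfrac12|W_{\mu\nu}|^2+i\cF_{\mu\nu}W_\mu^*W_\nu+m^2|W|^2,\qquad G^V=(m^2-D^2+2i\cF)^{-1}.
\end{equation}
Commuting derivatives and using $\partial_\mu\cF_{\mu\nu}=0$ shows that $G^V_{\mu\nu}D_\nu=D_\mu G$. The Proca propagator is then $G^V_{\mu\nu}-D_\mu GD_\nu/m^2$. We may thus write $W_\mu=V_\mu+D_\mu\varphi/m$, where $V$ and $\varphi$ are independent and have propagators $G^V$ and $G$. In the expansion of $G^V$, the term with one explicit $\cF$ is antisymmetric. The symmetric part at coincident points is
\begin{equation}
G^V_{(\mu\nu)}=\delta_{\mu\nu}G+4J[1]\,\cF_{\mu\alpha}\cF_{\nu\alpha}.
\label{GV}
\end{equation}
Contact terms vanish in dimensional regularization, so we can use the equations of motion inside expectation values. This gives $\langle|D\varphi|^2\rangle=(\frac12\partial^2-m^2)G$, and hence
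\begin{equation}
m^2\langle|W|^2\rangle=\Big\{4m^2J[1]-\big[2(d-1)m^2+s\big]J[w]\Big\}\cF^2 .
\label{WW}
\end{equation}

The equations of motion also give $\langle{\cal L}\rangle=\partial_\mu{\rm Re}\langle W_\nu^*W_{\mu\nu}\rangle$. The $\varphi$ part of $W_{\mu\nu}$ is $-i\cF_{\mu\nu}\varphi/m$. Its contribution is proportional to $\cF_{\mu\nu}$ times the current induced by a single on-shell wave, which is zero. For the $V$ part we use ${\rm Re}\langle(D_\nu V_\nu)^*V_\mu\rangle=-\frac12\partial_\mu G$, which follows from $G^VD=DG$. We find
\begin{equation}
\langle{\cal L}\rangle=\tfrac12\partial^2G^V_{\mu\mu}-\partial_\mu\partial_\nu G^V_{(\mu\nu)}-\tfrac12\partial^2G .
\end{equation}
Conservation of the Maxwell stress tensor implies $\partial_\mu\partial_\nu(\cF_{\mu\alpha}\cF_{\nu\alpha})=\frac14\partial^2\cF^2$. With (\ref{GV}) this leads to
\begin{equation}
\langle{\cal L}\rangle=s\,\big\{J[1]-(d-3)J[w]\big\}\cF^2 .
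\label{LL}
\end{equation}
Eqs.~(\ref{WW}) and (\ref{LL}) give (\ref{CnV}). The first is the familiar $W$ loop of Higgs decay~\cite{SVVZ}. Loops of the second kind also arise in the SM effective theory~\cite{HT}.

As a check, consider $\langle{\cal L}-m^2|W|^2\rangle$ at $m=0$, which equals $s\,J[1+2\epsilon w]\cF^2$. For the gluon zero mode $\kappa_0=g_s^2C^{\rm tree}$. The ratio of its loop to the tree amplitude is then
\begin{equation}
-\frac{6g_s^2(-s)^{-\epsilon}}{(4\pi)^{2-\epsilon}}\,\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}\left[\frac1{\epsilon^2}+\frac{\epsilon}{(1-\epsilon)(1-2\epsilon)}\right].
\label{ff}
\end{equation}
This is the known one-loop gluon form factor~\cite{Gehrmann}, to all orders in $\epsilon$.

\section{The KK sums}

We first find the asymptotics (\ref{asym}), using the WKB solutions at $t=-k^2$. For fermions, each pair $(g_i,f_i)$ approaches $\frac12e^{k\ell}(1,-i)$ times a constant phase. The matrix $1-\Pi-i\Pi$ is unitary, so up to a constant phase
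\begin{equation}
c=2^{-N},\qquad \nu=-n_0/2 .
\end{equation}
For vectors the solutions are $Z^{-1/2}\exp(\pm k\int dz\sqrt{K/P})$, with $Z=\sqrt{KP}$. The mass matrix $u$ is subleading. Each component contributes a factor $\frac12k\,e^{k\ell}B_\UV B_\IR$ to (\ref{DV}), where
\begin{equation}
B=Z^{1/2}\ \ (\mbox{Neumann}),\qquad B=k\tau Z^{-1/2}\ \ (\tau>0),\qquad B=k^{-1}Z^{-1/2}\ \ (\mbox{Dirichlet}).
\label{Bs}
\end{equation}
The gluon has an additional factor $k^{-2}$. Since the coefficients of the equations are smooth, these expansions can be differentiated in $k$ and $r$. Each $\cD$ is an entire function of order $1/2$, and so equals $\cD(0)\prod_n(1-t/m_n^2)$.

Now let $\Delta(t)=\delta\log\cD(t)$, and take $t$ below the spectrum. Since $\delta\nu=0$, for large $p$ we have
\begin{equation}
\Delta(t-p)=N\delta\ell\,\sqrt p+\delta\log c+O(p^{-1/2}).
\end{equation}
The product formula gives $\sum_n\delta m_n^2/(m_n^2-t+p)^2=-\partial_p\Delta(t-p)$. This sum converges, because $\delta m_n^2=O(m_n^2)$ and $m_n$ grows linearly with $n$. For $\frac12<{\rm Re}\,\epsilon<1$ we can integrate term by term:
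\begin{equation}
\Gamma(1+\epsilon)\Gamma(1-\epsilon)\sum_n\frac{\delta m_n^2}{(m_n^2-t)^{1+\epsilon}}=-\int_0^\infty dp\,p^{-\epsilon}\,\partial_p\Delta(t-p).
\end{equation}
The right hand side can be rewritten as
\begin{equation}
-\int_0^1dp\,p^{-\epsilon}\partial_p\Delta-\int_1^\infty dp\,p^{-\epsilon}\partial_p\big(\Delta-N\delta\ell\sqrt p\,\big)-\frac{N\delta\ell}{2\epsilon-1}.
\end{equation}
Both integrals are now analytic for $-\frac12<{\rm Re}\,\epsilon<1$. At $\epsilon=0$ they are total derivatives, and the whole expression equals $\Delta(t)-\delta\log c$. This proves (\ref{sum}), which extends to other $t$ by continuation. There is no pole at $\epsilon=0$. We may therefore set $d=4$ in the coefficients of (\ref{WW}) and (\ref{LL}), and also in $K$, $P$ and $u$.

The pole at $\epsilon=\frac12$ is the linear divergence of the 5D theory. Its residue is proportional to $\delta\ell$, which is the variation of the bulk term $\int\sqrt g\,\cF^2$ in $d=3$. It is thus absorbed by $1/g_5^2$. This extends the scalar QED argument of~\cite{CHL} to fermions and vectors in any background.

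The same steps, applied to $\log\cD$ instead of $\Delta$, give the standard determinant formula~\cite{KM}
\begin{equation}
\sum_n(m_n^2)^{-\epsilon}=\nu-\epsilon\log\frac{\cD(0)}c+O(\epsilon^2).
\label{zeta}
\end{equation}

\section{Brane counterterms and matching}

A massive complex vector shifts $1/g^2$ by $-(7+\frac23\epsilon)\Gamma(\epsilon)m^{-2\epsilon}/(4\pi)^{d/2}$. For a Dirac fermion the coefficient $-(7+\frac23\epsilon)$ is replaced by $\frac43$. For the ultraviolet pole of a massless vector it is replaced by $-\frac{22}3$. By (\ref{zeta}), a vector tower with $n_V$ massless modes requires
\begin{equation}
\lambda_\UV+\lambda_\IR=7\nu+\tfrac{22}3n_V .
\label{total}
\end{equation}
Counterterms are local, so each $\lambda_i$ depends only on the data at its own brane. It can be isolated by choosing a background which is symmetric between the two ends.

Two Neumann ends have $\nu=-\frac12$ and $n_V=1$. Two ends with BKTs have $\nu=\frac12$ and $n_V=1$. One Dirichlet and one Neumann end have $\nu=n_V=0$. This gives
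\begin{equation}
\lambda=\tfrac{23}{12}\ \ (\mbox{Neumann}),\qquad \lambda=\tfrac{65}{12}\ \ (\tau>0),\qquad \lambda=-\tfrac{23}{12}\ \ (\mbox{Dirichlet}).
\end{equation}
The first and last values agree with~\cite{CK}. When the Higgs makes a zero mode massive, $\nu$ rises by one and $n_V$ drops by one, so $\lambda_\IR$ changes by $-\frac13$. For fermions the total pole is proportional to $\nu+n_0/2$. This vanishes for all boundary conditions, so $\lambda_i=0$.

From (\ref{Bs}) and $\delta\log Z_i=-F_i$, the combination $-7\,\delta\log B_i+2\lambda_iF_i$ equals $F_i$ times
\begin{equation}
\tfrac72+\tfrac{23}6=\tfrac{22}3,\qquad -\tfrac72+\tfrac{65}6=\tfrac{22}3,\qquad -\tfrac72-\tfrac{23}6=-\tfrac{22}3
\end{equation}
in the three cases. Adding the Higgs term gives (\ref{anom}).

Finally, let the $\tau_i$ be $\overline{\rm MS}$ couplings at the 5D scale $1/R$. The massive vector modes and the counterterms together contribute
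\begin{equation}
T_V\left[7\log\frac{\cD_V(0)}{c\,\mu^{2\nu}}-\frac23\nu+\sum_i\lambda_i\log\frac{\mu^2R^2}{a_i^2}\right]
\end{equation}
to $16\pi^2/g^2(\mu)$. In AdS without BKTs, the gluon has $\nu=-\frac12$ and $\cD_V(0)/c=2R\Omega\,e^{\Omega/2}$. The $W$ has $\nu=\frac12$, and in the approximation of Sec.~5 its determinant has an extra factor $m_W^2$. We remove the term $7\log(m_W^2/\mu^2)-\frac23$, which belongs to the SM.

A fermion tower contributes $-\frac43T\log|\cD_\psi(0)/c|$. By (\ref{Df}),
\begin{equation}
|\cD_\psi(0)/c|=\prod_f\frac{4X_f^2}{1+X_f^2}\,e^{(c_R-c_L)\Omega}.
\end{equation}
From this we remove the SM factors $m_f^2/\mu^2$. Setting $\mu=1/R'$ gives (\ref{match}).

\end{document}
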